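\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{The Graphs of Three-Dimensional Soap Bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that stable soap bubble clusters in three dimensions are sparse. A stable cluster of $N$ bubbles, of arbitrary volumes and topologies, has at most $244N$ films, so the average number of faces per bubble is bounded by an absolute constant. The same is true of stable periodic foams. More generally, the number of films, number of vertices, genus, and total squared curvature of any equilibrium cluster are at most linear in $N$ and the Morse index. We also construct a triangulated three-sphere that is dual to no equilibrium cluster, stable or unstable, so Eppstein's realization theorem for planar soap bubbles does not extend to space. The first proof applies an eigenvalue inequality to the surface enclosing a random set of bubbles. The second applies a mean curvature inequality to the bubble of highest pressure.
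\end{abstract}

\section{Introduction}

The local structure of a foam has been known since Plateau, but little is known about how the local pieces can be assembled. Kelvin's foam has $14$ faces per cell, the Weaire--Phelan foam has $13.5$ on average~\cite{WeaPhe}, and Kusner proved that periodic foams with equal pressures must average more than $13.39$~\cite{Kus}. Other work identifies optimal clusters with few bubbles~\cite{HMRR,MN-structure}, and recent preprints announce proofs of Sullivan's conjecture, which in three dimensions covers up to four bubbles~\cite{Wang,Multi}. Larger clusters can be much less tame. There is numerical evidence, for instance, that stable clusters can contain bubbles with many handles~\cite{Del}.

In the plane, the combinatorial possibilities were determined by Eppstein~\cite{Epp}: a multigraph is formed by an equilibrium cluster exactly when it is planar, 3-regular, and bridgeless. In particular the dual of every triangulated two-sphere occurs. In this paper we ask the corresponding question in space. Here topology permits far more. The dual of any triangulated three-sphere has the local structure of a foam, and its $N$ cells may have a quadratic number of faces; in the dual of a cyclic polytope, every two cells touch. Which of these structures can be made out of soap?

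We find two obstructions. The first is that \emph{a stable cluster of $N$ bubbles has at most $244N$ films} (Theorem~\ref{thm:sparse}). The linear order of growth is optimal, as every cluster has at least $N$ films. We assume nothing about the volumes or shapes of the bubbles, and we do not assume that the cluster minimizes area globally. We know of no earlier bound, in terms of $N$ alone, on the complexity of a stable cluster. For stable periodic foams the same proof gives an upper bound to go with Kusner's lower bound. The second obstruction needs no stability, and so applies to the exact analogue of the clusters of~\cite{Epp}: \emph{some triangulated three-sphere is not dual to any cluster in equilibrium} (Theorem~\ref{thm:unrealizable}).

For a smooth surface, there is a classical route from stability to topology: holomorphic maps provide test functions that bound the total curvature, and the Gauss--Bonnet theorem then bounds the genus~\cite{YanYau,RitRos}. A cluster is not a surface, and its second variation has junction terms of uncontrolled size and sign. We deal with both difficulties by coloring each bubble black with a small probability $p$ and varying only the boundary of the black region. The junction terms cancel in expectation. The random surface receives a share of the curvature of order $p$, but the vertices contribute to its genus only at order $p^2$, so for a suitable constant $p$ the curvature dominates. This use of sampling is modeled on the probabilistic proof of the crossing number inequality~\cite{AigZie}. For the second result we adapt Gromov's method of rounding mean convex polyhedra~\cite{Gro-polytopes} to show that the bubble of highest pressure cannot carry a large patch of hexagons. We then use the units of a real quadratic ring to construct a complex in which every cell carries such a patch.

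Our sparsity theorem may be compared with the bound of Kuperberg and Schramm on the average kissing number of unequal balls~\cite{KupSch}, and contrasted with three-dimensional Voronoi diagrams, which can have quadratic complexity even though their cells are convex.

\section{The classical conditions}

We define a \emph{cluster} to be a compact set $\Sigma\subset\R^3$ with the following properties. The components of $\R^3\setminus\Sigma$ are its \emph{cells}, and the $N\ge1$ bounded cells are its \emph{bubbles}.
\begin{itemize}
\item (Plateau's laws.) $\Sigma$ consists of finitely many connected smooth surfaces, the \emph{films}. They meet smoothly in threes, at angles of $2\pi/3$, along curves called \emph{borders}. A border is either closed or ends at \emph{vertices}. Near a vertex, $\Sigma$ is the image of the cone over the edges of a regular tetrahedron under a $C^{1,\gamma}$ diffeomorphism whose derivative at the apex is an isometry.
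\item (The Young--Laplace equation.) Each film separates two different cells. Each cell has a pressure, and the mean curvature $H$ of a film (the sum of its principal curvatures) is the difference between the pressures on its two sides.
\item The second fundamental form $A$ is square integrable on the films and integrable on the borders.
\end{itemize}
Area-minimizing clusters satisfy the first two conditions~\cite{Tay,KNS}. The third follows from the others by Schauder estimates~\cite[Proposition 4.14]{MN-Gauss}. Our bubbles are connected by definition; if a prescribed volume is divided into several components, each of them counts toward $N$.

A \emph{variation} $f$ assigns to each film a normal velocity, smooth up to the borders and vanishing near the vertices. We write $f_{ij}=-f_{ji}$ for the velocity in the direction from cell $i$ to cell $j$, and require $f_{ij}+f_{jl}+f_{li}=0$ along each border of cells $i,j,l$. The second variation of area, with the pressures as Lagrange multipliers, is
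\begin{equation}\label{eq:Q}
Q(f)=\sum_{\text{films }\phi}\left(\int_\phi \bigl(|\nabla f|^2-|A|^2f^2\bigr)-\int_{\partial\phi}q\,f^2\right);
\end{equation}
see~\cite{HMRR,MN-Gauss,MilXu}. On a border of cells $i,j,l$, the coefficient for the film between $i$ and $j$ is $q_{ij}=(\kappa_{il}+\kappa_{jl})/\sqrt3$, where $\kappa_{il}=-\kappa_{li}$ is the normal curvature of the film between $i$ and $l$ in the direction perpendicular to the border. Thus $q$ is integrable, and
\begin{equation}\label{eq:cancel}
q_{ij}+q_{jl}+q_{li}=0.
\end{equation}

The \emph{index} of a quadratic form is the largest dimension of a subspace on which it is negative definite. The index of a cluster is the index of $Q$ on all variations, with no volume constraints. A cluster is \emph{stable} if $Q(f)\ge0$ whenever $f$ preserves the volume of every bubble to first order, as is necessary for a local minimum of area. Preserving the volumes imposes $N$ linear conditions, so a stable cluster has index at most $N$.

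\section{Counting films and vertices}

Let $F$ be the number of films, $V$ the number of vertices, and $G$ the sum of the genera of all the boundary surfaces of all the cells. Set
$$\delta=6\cos^{-1}(1/3)-2\pi=1.10257\ldots.$$
Because $\delta$ is positive, a cluster with many vertices must be highly curved.

\begin{lemma}\label{lem:gb}
$\displaystyle\int_\Sigma|A|^2=\int_\Sigma H^2+2\delta V-4\pi\chi(\Sigma)$, where $\chi$ is the Euler characteristic.
\end{lemma}

When all films are disks, Euler's formula gives $F=V+\chi(\Sigma)$. For general clusters we have the following substitute.

\begin{lemma}\label{lem:top}
$-G\le\chi(\Sigma)\le 2N-G$ and $F\le V+2G+2N$.
\end{lemma}

Lemma~\ref{lem:gb} is essentially Kusner's calculation~\cite{Kus} and Lemma~\ref{lem:top} is elementary topology, so their proofs are in the appendix.

\section{Negative eigenvalues}

We need to know that a potential of large total mass, on a surface of small genus, creates many unstable directions. Our potentials change sign and are partly concentrated on curves, so we treat them as linear functionals on a Sobolev space.

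\begin{lemma}\label{lem:eig}
Let $S$ be a closed connected orientable surface of genus $g$, with a measurable Riemannian metric lying between two positive multiples of a smooth metric. Let $U$ be a continuous linear functional on $W^{1,3/2}(S)$. If the form $\int_S|\nabla u|^2-U(u^2)$ has index at most $k$ on $W^{1,2}(S)$, then
$$U(1)\le 6\pi(3k+g).$$
\end{lemma}

It is essential that $k$ and $g$ are added here, and not multiplied. For smooth positive potentials, and with unspecified constants, this is Hassannezhad's refinement~\cite{Has} of Korevaar's inequality~\cite{Kor}. The reduction of signed potentials to nonnegative ones is due to Grigor'yan, Nadirashvili, and Sire~\cite{GNS}. The appendix contains a complete proof, based on the balanced holomorphic maps of Bourguignon, Li, and Yau~\cite{BLY}. We make no attempt to optimize the constants.

\section{Random surfaces in a cluster}

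Color each cell of a cluster black or white, and let $S$ be the union of the closures of the films whose two sides have different colors. At a border, $S$ contains zero or two films. At a vertex it contains no films, or a cycle of three or four films. Therefore $S$ is a closed surface, possibly empty or disconnected, and it is oriented by the direction from black to white. Let $g(S)$ be the sum of the genera of its components. Let $\mu$ be the finite signed measure on $S$ defined by
$$\int w\,d\mu=\sum_{\text{films }\phi\subset S}\left(\int_\phi|A|^2w+\int_{\partial\phi}q\,w\right).$$

\begin{lemma}\label{lem:surface}
For every coloring of a cluster of index $k$, we have $\mu(S)\le6\pi\bigl(3k+g(S)\bigr)$.
\end{lemma}

\begin{proof}
Let $u$ be a continuous function on $S$, smooth on each film and zero near the vertices. Moving $S$ from black to white with velocity $u$, and giving the other films velocity zero, defines a variation: the three velocities at a border of $S$ are $u$, $0$, and $-u$. Its second variation is
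$$Q_S(u)=\int_S|\nabla u|^2-\int u^2\,d\mu.$$
By mollification, $Q_S$ has index at most $k$ on all functions in $W^{1,2}(S)$ that vanish near the vertices. This index is the sum of the indices of the components of $S$. It therefore suffices to prove the inequality for one component, with $k$ replaced by the index of that component, and we assume from now on that $S$ is connected.

The surface $S$ is locally a Lipschitz graph, so projection along a smooth transverse vector field gives a bi-Lipschitz map from $S$ to a smooth surface. Its metric is thus of the type allowed in Lemma~\ref{lem:eig}. Let $\eta\colon S\to[0,1]$ be a Lipschitz function vanishing near the vertices, and define
$$U(w)=\int\eta^2w\,d\mu-\int_S|\nabla\eta|^2w-\int_S\eta\,\nabla\eta\cdot\nabla w .$$
Since $A$ and $q$ are bounded on the support of $\eta$, the trace theorem shows that $U$ is continuous on $W^{1,3/2}(S)$. Moreover
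$$Q_S(\eta u)=\int_S\eta^2|\nabla u|^2-U(u^2)\le\int_S|\nabla u|^2-U(u^2),$$
so the form on the right has index at most $k$. By Lemma~\ref{lem:eig},
$$\int\eta^2\,d\mu-\int_S|\nabla\eta|^2\le6\pi\bigl(3k+g(S)\bigr).$$
Finally, let $\eta$ run through logarithmic cutoff functions, which tend to $1$ away from the vertices and have $\int|\nabla\eta|^2\to0$.
\end{proof}

\begin{lemma}\label{lem:random}
Color the cells independently, each being black with probability $p$, and put $t=p(1-p)$. Then
$$\E\,\mu(S)=2t\int_\Sigma|A|^2\qquad\text{and}\qquad \E\,g(S)\le t^2V-t\chi(\Sigma)+2tN.$$
\end{lemma}

\begin{proof}
Every film belongs to $S$ with probability $2t$. The sum over all films of $\int_{\partial\phi}q$ is zero by~\eqref{eq:cancel}, and the first formula follows.

The cells around a border or vertex are distinct, because every two of them are separated by a film. So a border belongs to $S$ with probability $1-p^3-(1-p)^3=3t$, and a vertex with probability $1-p^4-(1-p)^4=4t-2t^2$. There are $2V$ borders with endpoints, and closed borders do not contribute to the Euler characteristic. If $X$ is the sum of the Euler characteristics of the films, then $\chi(\Sigma)=X-V$ and
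$$\E\,\chi(S)=2tX-3t\cdot2V+(4t-2t^2)V=2t\chi(\Sigma)-2t^2V.$$

To count components, fix $N$ films that form a spanning tree in the adjacency graph of the $N+1$ cells. Each component of $S$ separates $\R^3$, and so divides the cells into two nonempty sets. It must therefore contain a film of the tree. Hence the expected number of components is at most $2tN$. The second formula follows, because $g(S)$ is the number of components minus $\chi(S)/2$.
\end{proof}

\section{Sparsity}

We can now prove our first main result.

\begin{theorem}\label{thm:sparse}
A cluster with $N$ bubbles and index $k$ satisfies
$$V+2G\le220k+22N,\qquad F\le220k+24N,\qquad\int_\Sigma|A|^2\le(324k+32N)\pi.$$
In particular, a stable cluster of $N$ bubbles has at most $244N$ films and at most $242N$ vertices, and its bubbles have on average at most $488$ faces.
\end{theorem}

\begin{proof}
Choose $p$ so that $t=1/9$. Taking expectations in Lemma~\ref{lem:surface}, applying Lemma~\ref{lem:random}, and multiplying by $9$ gives
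$$2\int_\Sigma|A|^2\le162\pi k+\frac{2\pi}{3}V-6\pi\chi(\Sigma)+12\pi N.$$
By Lemma~\ref{lem:gb}, this is the same as
\begin{equation}\label{eq:main}
2\int_\Sigma H^2+\Bigl(4\delta-\frac{2\pi}3\Bigr)V-2\pi\chi(\Sigma)\le162\pi k+12\pi N.
\end{equation}
The coefficient of $V$ is $2.3158\ldots>0.737\pi$. Using $\chi(\Sigma)\le2N-G$, we obtain
$$\frac2\pi\int_\Sigma H^2+0.737\,V+2G\le162k+16N.$$
Division by $0.737$ gives the bound on $V+2G$, and Lemma~\ref{lem:top} then gives the bound on $F$. By Lemmas~\ref{lem:gb} and~\ref{lem:top}, $\int|A|^2\le\int H^2+2\delta V+4\pi G$, which is at most $2\pi$ times the left side of the last display. For a stable cluster, $k\le N$.
\end{proof}

By a \emph{triangulated three-sphere} we mean a simplicial complex homeomorphic to $S^3$. A cluster \emph{realizes} it if the cells, films, borders, and vertices of the cluster, in $\R^3\cup\{\infty\}$, form the dual cell complex. Any vertex of the triangulation may correspond to the unbounded cell.

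\begin{corollary}
Stable clusters realize only $2^{O(n\log n)}$ of the $2^{\Omega(n^2)}$ triangulated three-spheres with $n$ vertices. They do not realize the boundary of the cyclic $4$-polytope with $n\ge489$ vertices.
\end{corollary}

\begin{proof}
A realized triangulation is determined by a list of at most $242n$ quadruples of vertices. The lower bound on the number of all triangulations is due to Nevo, Santos, and Wilson~\cite{NSW}. The cyclic polytope has $n(n-1)/2$ edges, which exceeds $244(n-1)$ when $n\ge489$.
\end{proof}

Now consider a triply periodic foam, satisfying the same local conditions as a cluster, whose closed cells are topological balls and whose films are disks. Call it stable if, for every finite-index sublattice of its period lattice, $Q$ is nonnegative on the volume-preserving variations with those periods.

\begin{corollary}
The cells of a stable periodic foam have on average fewer than $480$ faces.
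\end{corollary}

\begin{proof}
Take the quotient by a sublattice so sparse that no closed cell meets its translates. This gives a foam in a flat torus, with $N$ cells and index $k\le N$. The only step in the proof of~\eqref{eq:main} that changes is the count of components of $S$. The components that contain no film of the spanning tree are independent in $H_2(T^3;\Z/2)$, since a null-homologous union of them would separate the cells. There are therefore at most three of them, and~\eqref{eq:main} holds with $162\pi$ added on the right. Euler's formula for the torus gives $\chi(\Sigma)=F-V=N$, so $0.737\,V\le176N+162$. The average $2F/N$ does not depend on the sublattice, and letting $N\to\infty$ bounds it by $2+352/0.737<480$.
\end{proof}

\section{The bubble of highest pressure}

We now drop the assumption of stability. We use the following form of Gromov's mean curvature inequality~\cite{Gro-lectures}, which is contained in Theorem 1.5 of Wang, Wang, and Zhu~\cite{WWZ}:
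\begin{itemize}
\item[$(*)$] If $D\subset\R^3$ is a compact smooth domain and $\Phi\colon\partial D\to S^2$ is a smooth map with $2\|d\Phi\|<H$ everywhere, then $\Phi$ has degree zero.
\end{itemize}
Here $\|\cdot\|$ is the operator norm, and the boundary of the unit ball has $H=2$.

Define the \emph{$m$-grid} to be an $m\times m$ array of squares, each cut into two triangles by its diagonal of positive slope. An $m$-grid in the link of a vertex is dual to a patch of hexagons on the corresponding cell. The proof of the next lemma follows the rounding method of~\cite{Gro-polytopes}.

\begin{lemma}\label{lem:pressure}
There is an absolute constant $m$ such that every triangulated three-sphere realized by a cluster has a vertex whose link contains no $m$-grid.
\end{lemma}

\begin{proof}
The smallest ball containing the cluster touches it at an interior point of a film, because the tangent cones at borders and vertices do not lie in halfspaces. The bubble inside this film has higher pressure than the unbounded cell. So a cell $B$ of highest pressure is bounded, and all its faces have $H\ge0$ with respect to the outward normal. Suppose that the link $L$ of the corresponding vertex contains an $m$-grid. We will contradict $(*)$ if $m$ is large.

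Fix a Lipschitz map from the unit square to $S^2$ that collapses the boundary to a point and has degree one. Apply it to the rescaled grid, and send the rest of $L$ to the same point. The vertices of $L$ are the faces $\phi$ of $B$, so this assigns a point $y_\phi\in S^2$ to each face. Adjacent faces receive points within distance $O(1/m)$ of each other. For large $m$, interpolating linearly on the triangles of $L$ and normalizing gives a map $L\to S^2$ close to the collapsing map, and hence of degree $\pm1$.

Cut off each vertex of $B$ by a plane very close to it and perpendicular to the axis of its tangent cone. Give each new triangular face the point $y_\phi$ of one of its three neighbors. This subdivides the triangles of $L$ without changing the degree. We now have a smooth domain with convex edges and corners. At each corner the three outward normals are close, up to an isometry, to one fixed linearly independent triple.

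Next we make $H$ strictly positive. Extend each face to a slightly larger smooth surface with boundary, on which zero is not a Dirichlet eigenvalue of $\Delta+|A|^2$. This is possible because Dirichlet eigenvalues strictly decrease as the domain grows. Solve $(\Delta+|A|^2)\psi=-1$, and displace the surface outward by $\sigma\psi$. At points within distance $O(\sigma)$ of the original face, the new mean curvature is the constant mean curvature of that face plus $\sigma+O(\sigma^2)$. By transversality, for small $\sigma>0$ the displaced surfaces bound a domain $\Omega$ with the same combinatorics, nearly the same angles, and $H>0$ on every closed face.

For small $\varepsilon$, the $\varepsilon$-neighborhood $D$ of $\Omega$ has a $C^{1,1}$ boundary. It consists of parallel copies of the faces, on which $H$ is bounded below by a positive constant, and of pieces of tubes and spheres around the edges and corners, on which $H\ge1/\varepsilon-O(1)$. Here $O(1)$ may depend on $\Omega$ but not on $\varepsilon$. For $x\in\partial D$ with nearest point $z\in\Omega$, write the unit normal at $x$ as $\sum t_\phi\nu_\phi(z)$, where $t_\phi\ge0$ and the $\nu_\phi$ are the outward normals of the faces containing $z$. Define
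$$\Phi(x)=\frac{\sum t_\phi y_\phi}{\left|\sum t_\phi y_\phi\right|}.$$
The coefficients $t_\phi$, scaled to have sum one, map each spherical piece homeomorphically onto its triangle in the subdivision of $L$, and map everything else into the $1$-skeleton. So $\Phi$ has degree $\pm1$. It is constant on the parallel faces. On the tubes and spheres, $\|d\Phi\|\le C/(m\varepsilon)+O(1)$, where $C$ is an absolute constant because the normals $\nu_\phi(z)$ are uniformly independent. If $m>4C$ and $\varepsilon$ is small, then $H-2\|d\Phi\|$ is bounded below almost everywhere by a positive constant.

Finally, write $\partial D$ as the graph of a $C^{1,1}$ function $h$ over a nearby smooth surface, and mollify $h$ and $\Phi$ with the same kernels and partition of unity. The expression $H-2\|d\Phi\|$ is concave in the highest derivatives $(\nabla^2h,d\Phi)$, with coefficients that depend continuously on the point, $h$, and $\nabla h$. Its lower bound is therefore preserved up to an error tending to zero, and the same is true when the mollified map is projected back to $S^2$. This contradicts $(*)$.
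\end{proof}

\section{An unrealizable triangulation}

It remains to find a triangulated three-sphere with an $m$-grid in every link. A single link is easily given a grid by adding new vertices, but those vertices then need grids of their own. We instead build all the grids out of vertices that are already present.

Fix $m\ge2$, and set $R=m+1$ and $n=R^2$. A \emph{block} is the join of a path $x_0x_1\dots x_n$ with a path $abc$. That is, it is the ball formed by the tetrahedra $x_jx_{j+1}ab$ and $x_jx_{j+1}bc$ for $0\le j<n$. Its \emph{root} is $x_0$, and its \emph{chords} are the pairs $x_ix_j$ with $|i-j|\ge2$. Chords are not edges of the block.

\begin{lemma}\label{lem:block}
A block can be retriangulated, keeping its vertices and its boundary, so that the link of the root contains an $m$-grid and every new simplex contains a chord.
\end{lemma}

\begin{proof}
Consider the cyclic $4$-polytope with vertices in the cyclic order $c,b,x_1,\dots,x_n$. Its facets are the unions of two disjoint consecutive pairs. They include the tetrahedra $x_jx_{j+1}bc$ for $1\le j<n$, which form a ball. The remaining facets form another ball with the same boundary, and we substitute this second ball for the first one in the block. Every interior simplex of the second ball contains a chord, since every simplex on these vertices without a chord belongs to the first. So the result is a simplicial complex.

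Write $z_0=b$ and $z_i=x_i$ for $i\ge1$. The new complex includes the tetrahedra
$$T(i,j)=z_iz_{i+1}z_{i+j}z_{i+j+1},\qquad 2\le j\le R,\quad 0\le i\le n-j-1.$$
Their union is a ball, as we see by adding them in order of $j$. Those with $j=2$ form a chain, in which each tetrahedron is attached along one triangle and brings one new vertex. For $j\ge3$ the edge $z_iz_{i+j+1}$ is new, and $T(i,j)$ is attached along exactly two triangles, belonging to $T(i,j-1)$ and $T(i+1,j-1)$. Enlarge this ball by attaching $x_1x_2ab$ along $x_1x_2b$, and then $x_0x_1ab$ along $x_1ab$. Call the resulting ball $I$.

The boundary triangles of $I$ that do not contain $x_0$ form a disk with boundary cycle $x_1ab$. Replace $I$ by the cone from $x_0$ over this disk. Every interior simplex of the cone contains a chord $x_0x_j$, and no such chord was previously an edge, so we again have a simplicial complex.

For $1\le i\le n-R-1$, the edge $x_ix_{i+R+1}$ lies in only one tetrahedron of $I$. The triangles $x_ix_{i+1}x_{i+R+1}$ and $x_ix_{i+R}x_{i+R+1}$ therefore lie on the boundary of $I$, and are now in the link of $x_0$. The injective map $(r,s)\mapsto x_{1+r+Rs}$, for $0\le r,s\le m$, takes the triangles of the $m$-grid to triangles of this form.
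\end{proof}

\begin{lemma}\label{lem:base}
There is a triangulated three-sphere containing a block rooted at each of its vertices, such that no two of these blocks share a tetrahedron or a chord, and no chord is an edge of the triangulation.
\end{lemma}

\begin{proof}
Let $M=n+2$, and let $\omega$ be the positive root of $\omega^2=M\omega+1$, with algebraic conjugate $\bar\omega=-1/\omega$. We view the ring $\Z[\omega]$ as a planar lattice, giving $z$ the coordinates $(\alpha,\beta)=(z,\bar z)$. Let $\mathcal P$ be the span of $1,\alpha,\beta,\alpha^2,\beta^2$. For a unit $u=\pm\omega^e$, the maps $z\mapsto uz$ and $z\mapsto u\bar z$ preserve both the lattice and $\mathcal P$. We call them the \emph{symmetries} with unit $u$. Let
$$Y=\{0,1,\dots,n+1\}\cup\{\omega-2,\dots,\omega+2\}\cup\{M+1-\omega\}.$$
Our model block has $x_j=j$ and $(a,b,c)=(\omega-2,\omega-1,\omega)$.

Every nonzero point of $Y$ has $\alpha>0$, and multiplication by $\omega$ stretches $\alpha$ and shrinks $\beta$. So for each of the four axis directions there are symmetries, with arbitrarily large $|e|$, that carry $Y\setminus\{0\}$ to within $10^\circ$ of that direction. Choose one such symmetry for each pair consisting of an axis direction and a residue class modulo $(n+3)\Z[\omega]$, using a different exponent $e$ each time. For a lattice point $v$, let $\rho_v$ be the symmetry chosen for its residue class and for an axis direction closest to $-v$. Let $Z$ be the set of lattice points in a disk centered at the origin, whose radius is at least twice the length of every vector in the finitely many sets $\rho_v(Y)$. The vectors in $\rho_v(Y)$ make angles of at most $55^\circ$ with $-v$, and it follows that $v+\rho_v(Y)\subset Z$ for every $v\in Z$.

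Lift $Z$ to $\R^4$ by $(\alpha,\beta)\mapsto(\alpha,\beta,\alpha^2,\beta^2)$ and take the convex hull. Its proper faces correspond to the zero sets of the nonzero polynomials in $\mathcal P$ that are nonnegative on $Z$. Squared distance to a point belongs to $\mathcal P$, so every point of $Z$ gives a vertex. Triangulate the boundary of this polytope without new vertices, for instance by pulling. To each $v\in Z$ assign the image of the model block under $z\mapsto v+\rho_v(z)$. There are three things to check, and by symmetry the first two may be checked on the model.

\emph{The tetrahedra of a block are facets.} Use lattice coordinates $z=i+r\omega$, which are linear in $\alpha$ and $\beta$. For an integer $\tau$ with $1\le\tau\le M-1$, choose $\lambda\in(0,1)$ with $\lambda\omega+(1-\lambda)\bar\omega=\tau$. Then $\lambda\alpha^2+(1-\lambda)\beta^2=(i+\tau r)^2+hr^2$ for some $h>0$. Hence
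$$(i+\tau r-j)(i+\tau r-j-1)+h\,r(r-1)$$
belongs to $\mathcal P$. It is nonnegative on the lattice, and vanishes there only at $j$, $j+1$, $\omega+j-\tau$, and $\omega+j-\tau+1$. These points form a parallelogram whose sides are not parallel to the axes, so their lifts are affinely independent and span a facet. The choices $\tau=j+2$ and $\tau=j+1$ give $x_jx_{j+1}ab$ and $x_jx_{j+1}bc$.

\emph{No chord lies in a proper face.} Suppose $f\in\mathcal P$ is nonnegative on $Y$ and vanishes at $i$ and $j$, where $0\le i\le j-2\le n-2$. On the line $\alpha=\beta$ it is a multiple of $(\alpha-i)(\alpha-j)$. It is nonnegative at both $i+1$ and $n+1$, so it vanishes on the whole line. Since $f$ has no $\alpha\beta$ term, $f=(\alpha-\beta)\ell(\alpha+\beta)$ for an affine function $\ell$. Evaluating at $\omega$, $\omega+2$, and $M+1-\omega$ gives $\ell(M)\ge0$, $\ell(M+4)\ge0$, and $\ell(M+2)\le0$. Therefore $f=0$.

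\emph{Different blocks share no chord or tetrahedron.} Two blocks that use the same symmetry have roots congruent modulo $n+3$. No two vertices of the model block are congruent, so such blocks have no vertex in common. Otherwise their units $u$ and $u'$ have irrational ratio. Their long paths then lie on nonparallel lines and cannot share a chord. Each tetrahedron of the first block is a parallelogram with sides $u$ and either $u(\omega-\tau)$ or $u(\bar\omega-\tau)$. The second side is not a unit, because $\omega-\tau$ has norm $\tau^2-M\tau-1\le-M$. So the tetrahedron determines $u$ up to sign, and cannot belong to the second block.
\end{proof}

Together these lemmas give our second main result.

\begin{theorem}\label{thm:unrealizable}
There is a triangulated three-sphere that is not realized by any soap bubble cluster, stable or unstable, for any choice of volumes and any choice of the unbounded cell.
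\end{theorem}

\begin{proof}
Take $m$ from Lemma~\ref{lem:pressure} and the sphere from Lemma~\ref{lem:base}, and retriangulate every block by Lemma~\ref{lem:block}. An interior simplex of a retriangulated block either was already interior to that block, or contains one of its chords. In neither case can it occur elsewhere, so the result is a simplicial complex, and it is still a three-sphere. It has no new vertices, and so the link of every vertex contains an $m$-grid. By Lemma~\ref{lem:pressure}, no cluster realizes it.
\end{proof}

Unlike the planar theorem of~\cite{Epp}, our results give necessary conditions only, and a full characterization remains open. The constant $488$ is presumably far too large, and it would be interesting to know how far above $14$ the average number of faces in a stable foam can be. We do not know whether the triangulation in Theorem~\ref{thm:unrealizable} can be chosen to be polytopal. Finally, we have assumed that every film separates two different cells. In the plane this follows from equilibrium~\cite{Epp}; in space, a film with the same cell on both sides would never belong to our random surface.

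{\small\raggedright
}

\appendix

\section{Proofs of Lemmas}

Lemma~\ref{lem:gb} expresses $\int|A|^2$ in terms of the mean curvature and the topology of the cluster.

\begin{proof}[Proof of Lemma~\ref{lem:gb}]
Apply the Gauss--Bonnet theorem to each film and add the results. Along a border the three conormals sum to zero, so the three geodesic curvatures cancel. Each vertex contributes six corners of exterior angle $\theta=\cos^{-1}(1/3)$. The Euler characteristics of the films sum to $\chi(\Sigma)+V$, so the Gauss curvature $K$ satisfies
$$\int_\Sigma K=2\pi\bigl(\chi(\Sigma)+V\bigr)-6\theta V=2\pi\chi(\Sigma)-\delta V.$$
The lemma follows from $|A|^2=H^2-2K$.

To justify the contribution of a vertex, remove a ball of radius $r$ around it. Since $A$ is square integrable, there is a sequence $r\to0$ along which the integral of $|A|$ over the six new boundary arcs tends to zero. Along this sequence, the total geodesic curvature of each arc tends to $-(\pi-\theta)$, and the exterior angles at its two ends tend to $\pi/2$. These add up to $\theta$.
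\end{proof}

Lemma~\ref{lem:top} bounds the Euler characteristic and the number of films.

\begin{proof}[Proof of Lemma~\ref{lem:top}]
We use homology modulo two. By Alexander duality, $b_2(\Sigma)=N$, and $b_1(\Sigma)$ is the total first Betti number of the cells, which is $G$. Each component of $\Sigma$ contains a closed surface, so the number $b_0$ of components is at most $N$. The bounds on $\chi(\Sigma)=b_0-G+N$ follow.

Let $\Gamma$ be the union of the borders and vertices, and let $c$ be its number of components. Then $b_1(\Gamma)=V+c$. In the exact sequence $H_2(\Sigma)\to H_2(\Sigma,\Gamma)\to H_1(\Gamma)$ the middle term has dimension $F$, so $F\le N+V+c$. It remains to show that $c\le N+2G$.

Form the bipartite graph whose nodes are the films and the components of $\Gamma$, with an edge for each incident pair, and let $e$ be its number of edges. It has $b_0$ components, and by the Mayer--Vietoris sequence its first Betti number is at most $G$. Thus $F+c-e\ge b_0-G$. For each cell, take the subgraph consisting of the films of that cell together with their incident edges and neighbors. This subgraph has no more components than the boundary of the cell does. The cells have $N+b_0$ boundary components in all: these are the edges of a graph whose nodes are the $N+1$ cells and the $b_0$ components of $\Sigma$, and that graph is a tree because closed surfaces separate $\R^3$. Each film and each edge is in exactly two of the subgraphs, and each component of $\Gamma$ is in at least three. Adding up their Euler characteristics gives $2F+3c-2e\le N+b_0$. Therefore $c\le N+b_0-2(b_0-G)\le N+2G$.
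\end{proof}

Lemma~\ref{lem:eig} states that $U(1)\le6\pi(3k+g)$ whenever $\int|\nabla u|^2-U(u^2)$ has index at most $k$.

\begin{proof}[Proof of Lemma~\ref{lem:eig}]
If $k=0$, take $u=1$. For $k\ge1$ we proceed in three steps.

\medskip\noindent\emph{Laplace eigenvalues.} We first show that a smooth metric on $S$, with area $a$ and Laplace eigenvalues $0=\lambda_0<\lambda_1\le\cdots$, satisfies
\begin{equation}\label{eq:laplace}
\lambda_k\,a\le6\pi(3k+g).
\end{equation}
Let $n=3k$. By the Riemann--Roch theorem, a line bundle of degree $n+g-1$ has $n$ independent holomorphic sections. After removing their common zeros we obtain a holomorphic map $s\colon S\to\mathbb{CP}^{n-1}$ of degree $d\le n+g-1$, whose image lies in no hyperplane.

On positive definite Hermitian matrices $B$ of determinant one, consider the function $\int\log(s^*Bs/|s|^2)$. If $B$ has largest eigenvalue $\Lambda$, with unit eigenvector $e$, this is at least $a\log\Lambda+\int\log(|e^*s|^2/|s|^2)$. The last integral is bounded below independently of $e$, because the $e^*s$ form a compact family of nonzero holomorphic sections. So the function has a minimum, and after a linear change of coordinates the minimum is at the identity. Let $P=ss^*/|s|^2$, a rank one orthogonal projection at each point. The vanishing of the derivative at the minimum says that $\int P=(a/n)I$. In the Hilbert--Schmidt norm $|P|=1$, and locally $|\nabla P|^2=\Delta\log|s|^2$, so $\int|\nabla P|^2=4\pi d$.

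For any Hermitian matrix $X$ we have $(\operatorname{tr}XP)^2\le\operatorname{tr}(X^2P)$, and hence $\int(\operatorname{tr}XP)^2\le(a/n)|X|^2$. By the Cauchy--Schwarz inequality, $\left|\int\psi P\right|^2\le a/n$ for every real function $\psi$ with $\int\psi^2=1$. Apply this to the first $k$ orthonormal eigenfunctions $\psi_0,\dots,\psi_{k-1}$. Expanding the entries of $P$ in eigenfunctions gives
$$4\pi d=\int|\nabla P|^2\ge\lambda_k\Bigl(\int|P|^2-\sum_{j<k}\Bigl|\int\psi_jP\Bigr|^2\Bigr)\ge\lambda_k\Bigl(a-\frac{ka}n\Bigr)=\frac23\lambda_k\,a,$$
which proves~\eqref{eq:laplace}.

\medskip\noindent\emph{Smooth signed potentials.} Next suppose that the metric is smooth and that $U$ is integration against a smooth function $W$. We may assume $\int W>0$. For a large integer $r$, minimize the coercive functional
$$J(\varphi)=\int\Bigl(|\nabla\varphi|^2-W\varphi^2+\frac1r\varphi^{2r}\Bigr)$$
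over $W^{1,2}(S)$. Since $J(1)=a/r-\int W<0$, there is a nonzero minimizer, which we may take to be nonnegative. It satisfies $-\Delta\varphi-W\varphi+\varphi^{2r-1}=0$, so it is smooth and positive. Evaluating this equation at a maximum point shows that $b=\max\varphi^2$ is at most $(\max W)^{1/(r-1)}$. For every smooth $v$, integration by parts gives
$$\int\bigl(|\nabla(\varphi v)|^2-W(\varphi v)^2\bigr)=\int\bigl(\varphi^2|\nabla v|^2-\varphi^{2r}v^2\bigr)\le b\int\Bigl(|\nabla v|^2-\frac{\varphi^{2r}}{b}v^2\Bigr).$$
The form on the right therefore has index at most $k$. The Dirichlet integral is conformally invariant, so this means that $\lambda_k\ge1$ for the metric obtained by multiplying the given one by $\varphi^{2r}/b$. By~\eqref{eq:laplace}, $\int\varphi^{2r}\le6\pi b(3k+g)$. On the other hand, the case $v=1$ gives
$$\int\varphi^{2r}\ge-J(\varphi)\ge-J(1)=\int W-\frac ar.$$
As $r\to\infty$ we have $\limsup b\le1$, and so $\int W\le6\pi(3k+g)$.

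\medskip\noindent\emph{Approximation.} In the general case, fix a smooth background metric for measuring norms. Choose smooth metrics $h_j$, uniformly comparable to it, that converge almost everywhere to the given metric. Since $W^{1,3/2}$ is reflexive, we may also choose functionals $U_j$ with smooth densities that converge in norm to $U$. H\"older's inequality gives $\|u^2\|_{W^{1,3/2}}\le C\|u\|_{W^{1,2}}\|u\|_{L^6}$, and $W^{1,2}$ embeds compactly in $L^6$. It follows that, uniformly in $j$,
$$|U_j(u^2)|\le\frac12\int|\nabla u|_{h_j}^2+C'\|u\|_{L^2}^2.$$

Fix $\varepsilon>0$. We claim that for large $j$ the form $\int|\nabla u|_{h_j}^2-U_j(u^2)+\varepsilon\|u\|_{L^2}^2$ has index at most $k$. If not, then for infinitely many $j$ it is negative definite on the span of $k+1$ functions that are orthonormal in $L^2$. These functions are bounded in $W^{1,2}$ by the last display. Along a subsequence they converge, weakly in $W^{1,2}$ and strongly in $L^6$, to $k+1$ orthonormal functions. For any fixed linear combination $u_j\to u$, the squares converge weakly in $W^{1,3/2}$, so $U_j(u_j^2)\to U(u^2)$. The Dirichlet integrals are lower semicontinuous along this sequence, because their coefficients converge boundedly almost everywhere. Hence $\int|\nabla u|^2-U(u^2)\le-\varepsilon\|u\|_{L^2}^2$ on a space of dimension $k+1$, contrary to assumption.

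The smooth case now gives $U_j(1)-\varepsilon\|1\|_{L^2}^2\le6\pi(3k+g)$ for large $j$. Letting $j\to\infty$ and then $\varepsilon\to0$ completes the proof.
\end{proof}

\end{document}
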